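\documentclass[preprint]{imsart}

\startlocaldefs
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,sort,comma,numbers]{natbib}
\RequirePackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sg}{\underline{\sigma}_g}
\newcommand{\sH}{\underline{\sigma}_H}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}\ }
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\endlocaldefs

\begin{document}

\begin{frontmatter}
\title{Gaussian approximation of incomplete infinite-order $U$-statistics: a short proof}
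\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{Incomplete infinite-order $U$-statistics}

\begin{abstract}
Song, Chen and Kato bounded the error, over hyperrectangles, of the Gaussian approximation to a high-dimensional incomplete $U$-statistic whose kernel is random and of diverging order. We give a short proof of their theorem. The statistic is linearized by repeatedly halving the order of its kernel, without the Hoeffding decomposition, and both resulting sums are handled by one comparison lemma, which we prove. Apart from textbook inequalities for independent sums, the only external input is Nazarov's inequality. The argument also removes the explicit power of the order from the bound, together with one of the hypotheses.
\end{abstract}

\begin{keyword}
\kwd{Infinite-order $U$-statistics}
\kwd{incomplete $U$-statistics}
\kwd{Gaussian approximation}
\kwd{H\'ajek projection}
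\kwd{random forests}
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Let $X_1,\dots,X_n$ be i.i.d.\ observations in a measurable space $(S,\mathcal S)$, and write $I_{n,r}$ for the set of increasing $r$-tuples $\iota=(i_1,\dots,i_r)$ from $\{1,\dots,n\}$. Attach to the tuples i.i.d.\ copies $W_\iota$ of a random element $W$ of a space $(S',\mathcal S')$, independently of the data. A \emph{random kernel} is a measurable map $H:S^r\times S'\to\bR^d$ whose average $h(x_1,\dots,x_r):=\Exp[H(x_1,\dots,x_r,W)]$ is symmetric. The parameter $\theta:=\Exp[h(X_1,\dots,X_r)]$ is estimated by
\[
U_n:=\frac1{|I_{n,r}|}\sum_{\iota\in I_{n,r}}h(X_\iota)
\qquad\text{or}\qquad
\widehat U_n:=\frac1{|I_{n,r}|}\sum_{\iota\in I_{n,r}}H(X_\iota,W_\iota).
\]
When $r$ grows with $n$, these are known as \emph{infinite-order $U$-statistics} (IOUS) \cite{Frees}, and they have too many terms to be computed. One therefore fixes an integer budget $1\leq N\leq|I_{n,r}|$ and draws i.i.d.\ Bernoulli variables $Z_\iota$ with mean $p_n:=N/|I_{n,r}|$, independently of everything else. The \emph{incomplete} IOUS is
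\[
U'_{n,N}:=\frac1{\widehat N}\sum_{\iota\in I_{n,r}}Z_\iota H(X_\iota,W_\iota),
\qquad \widehat N:=\sum_{\iota\in I_{n,r}}Z_\iota,
\]
with an arbitrary value when $\widehat N=0$.

\begin{ex}[Random forests]\label{ex:forest}
Let $H(X_\iota,W_\iota)$ list the predictions at $d$ test points of a tree grown on the subsample $X_\iota$ with random seed $W_\iota$. Then $U'_{n,N}$ is the output of a forest with about $N$ trees \cite{MH}. Simultaneous intervals for the coordinates of $\theta$ call for an approximation to its law on hyperrectangles.
\end{ex}

The main theorem of Song, Chen and Kato \cite[Theorem~2.4]{SCK} supplies such an approximation, with an error bound that is explicit in $n$, $N$, $d$ and $r$. Their proof has two long parts. The first bounds each Hoeffding component of $U_n$ by symmetrization and hypercontractivity of Rademacher chaos. The second applies the high-dimensional central limit theorem of \cite{CCK17} conditionally on the data. Its hypotheses must hold with high probability, which is verified through a series of tail inequalities for $U$-statistics with random kernels.

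In Section~\ref{sec:GA} we state a stronger form of that theorem. Its proof rests on two observations.

First, $U$-statistics are almost additive in their order. Let $U^{(a)}$ be the $U$-statistic obtained by integrating out all but $a$ arguments of the centered kernel. Then $U^{(a+b)}-U^{(a)}-U^{(b)}$ is an average of degenerate statistics of order \emph{two}, whatever $a$ and $b$ are, and so has size $(a+b)/n$. Halving the order repeatedly shows that $U^{(r)}$ is close to $rU^{(1)}$, which is the H\'ajek projection. This is done in Section~\ref{sec:moment}.

Second, the conditional step can be carried out entirely in expectation. For a logistic test function, the error of the Gaussian approximation is controlled by a covariance discrepancy and a single fourth-moment functional. Both are convex in the averages involved, so Hoeffding's averaging over disjoint blocks reduces them to i.i.d.\ sums. Such blocks remain independent when the kernel is random, and no tail inequality for random kernels is needed.

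\subsection{Connections to the literature}

We keep from Chen and Kato \cite{CK} and from \cite{SCK} the splitting of $U'_{n,N}$ into a complete statistic and a conditionally independent sum, and the order in which the two are made Gaussian. The coordinatewise standardization is also from \cite{SCK}. For $d=1$, Berry--Esseen bounds for incomplete statistics of growing order are given in \cite{PCM,Leung}.

The closest work on linearization is that of Ritzwoller and Syrgkanis \cite{RS}. For sub-exponential kernels with $r\log(dn)\leq cn$, they bound the H\'ajek remainder by a multiple of $rn^{-1}\log^2(dn)$. They deduce a Gaussian approximation for complete statistics with deterministic kernels that has no explicit factor of $r$. Their proof, like those in \cite{SCK,Minsker,MY}, estimates the Hoeffding components of all orders, and it combines decoupling, symmetrization, Bonami's inequality and a Rosenthal-type decomposition. Our Theorem~\ref{thm:lin} gives their rate up to a factor $\log r$. The averaging in its proof is the two-argument case of their one-sided decoupling, applied to blocks of observations as in Hoeffding \cite{Hoeffding}. We have not found the recursion on the order in earlier work.

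We claim no novelty for the method behind the comparison result, Lemma~\ref{lem:compare}. The use of exchangeability to cancel third-order terms comes from Fang and Koike \cite{FK} and \cite[Lemma~A.1]{CCKK22}; see \cite{IK} for an application to $U$-statistics of fixed order. Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK26} combine it, as we do, with logistic smoothing, Slepian interpolation and the trapezoidal rule. They also obtain much better rates for independent sums than the exponent $1/6$ of \cite{SCK}, which we do not try to improve.

\subsection{Notation}

We assume $r\geq2$, $d\geq3$ and $n\geq4$, as in \cite{SCK}, and abbreviate
\[
L:=\log(dn)>2,\qquad M:=|I_{n,r}|,\qquad X_1^r:=(X_1,\dots,X_r).
\]
For a set $A$ of indices, $X_A:=(X_i)_{i\in A}$. The $L^k$ norm of a real random variable $V$ is $\|V\|_k$, and $\|V\|_{\psi_q}:=\inf\{c>0:\Exp\exp(|V/c|^q)\leq2\}$. For vectors and matrices, $\|\cdot\|_\infty$ is the largest absolute entry and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. Inequalities between vectors, and the addition of a scalar to a vector, are coordinatewise. The symbols $C$ and $\lesssim$ involve constants depending only on the tail exponent $q$ below. Finally,
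\[
\rho(U,Y):=\sup_{R}|\Pro(U\in R)-\Pro(Y\in R)|,
\]
the supremum being over closed, possibly unbounded, hyperrectangles.

\section{Gaussian approximations for IOUS}\label{sec:GA}

Put $g(x):=\Exp[h(x,X_2,\dots,X_r)]$ and $\alpha_n:=n/N$. Let $Y_A$ and $Y_B$ be centered Gaussian vectors with the covariance matrices of $g(X_1)$ and $H(X_1^r,W)$, independent of each other and of all other variables. Denote their coordinate variances by $\sigma_{g,j}^2$ and $\sigma_{H,j}^2$, and set $\sg:=\min_j\sigma_{g,j}$ and $\sH:=\min_j\sigma_{H,j}$.

\subsection{Incomplete IOUS with random kernel}

The following conditions carry the labels they have in \cite{SCK}. For some $q>0$, some $D_n\geq1$ and all $1\leq j\leq d$,
\begin{align}
&\sigma_{g,j}^2>0, \tag{C1-ND}\label{C1}\\
&\Exp|g_j(X_1)-\theta_j|^4\leq\sigma_{g,j}^2D_n^2, \tag{C2}\label{C2}\\
&\|H_j(X_1^r,W)-\theta_j\|_{\psi_q}\leq D_n, \tag{C3'}\label{C3p}\\
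&\Exp|H_j(X_1^r,W)-\theta_j|^4\leq\sigma_{H,j}^2D_n^2. \tag{C5}\label{C5}
\end{align}

\begin{theorem}\label{thm:main}
Under \eqref{C1}, \eqref{C2}, \eqref{C3p} and \eqref{C5},
\[
\rho\bigl(\sqrt n(U'_{n,N}-\theta),\;rY_A+\alpha_n^{1/2}Y_B\bigr)\lesssim
\varpi:=\left(\frac{D_n^2\log^{s}(dn)}{(n\sg^2)\wedge(N\sH^2)}\right)^{1/6},
\]
where $s:=(5+2/q)\vee7$.
\end{theorem}
\begin{proof}
See Section~\ref{proof:main}.
\end{proof}

\begin{remark}[Comparison with \cite{SCK}]
Theorem~2.4 of \cite{SCK} assumes in addition $p_n\leq1/2$ and condition \eqref{C4} below. It bounds the same distance by a multiple of
\[
\left(\frac{r^{q_1}D_n^2\log^{q_*}(dn)}{(\sg\wedge1)^2\,(n\wedge N)}\right)^{1/6},
\qquad q_1:=2\vee(2/q),\quad q_*:=(6/q+1)\vee7.
\]
Since $\sH\geq\sg$ and $s\leq q_*$ for every $q>0$, Theorem~\ref{thm:main} implies this bound, even with the factor $r^{q_1}$ deleted. In Example~\ref{ex:forest}, suppose that $D_n=O(1)$, $\sg^{-2}=O(r^2)$, $\log d=O(\log n)$ and $N\geq n$. For $q\geq1$, the admissible subsample size then grows from $O(n^{1/4-\epsilon})$ to $O(n^{1/2-\epsilon})$.
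\end{remark}

\subsection{Complete IOUS with random kernel}

The same proof gives the companion result \cite[Theorem~2.1]{SCK}, without the factor $r^2$ that appears there. With $B_{n,j}(x_1^r):=\|H_j(x_1^r,W)-h_j(x_1^r)\|_{\psi_q}$, its tail conditions are, for all $j$,
\begin{align}
&\|h_j(X_1^r)-\theta_j\|_{\psi_q}\leq D_n, \tag{C3}\label{C3}\\
&\|B_{n,j}(X_1^r)\|_{\psi_q}\leq D_n. \tag{C4}\label{C4}
\end{align}

\begin{theorem}\label{thm:complete}
Under \eqref{C1}, \eqref{C2}, \eqref{C3} and \eqref{C4},
\[
\rho\bigl(\sqrt n(\widehat U_n-\theta),\;rY_A\bigr)\lesssim
\left(\frac{D_n^2\log^{q_*}(dn)}{n\sg^2}\right)^{1/6}.
\]
\end{theorem}
\begin{proof}
See Section~\ref{proof:complete}.
\end{proof}

\section{Moment inequality}\label{sec:moment}

This section bounds the remainder of the H\'ajek projection. The only tool is the Marcinkiewicz--Zygmund inequality: if the real variables $V_1,\dots,V_m$ are independent and centered, possibly conditionally on a $\sigma$-field, then
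\begin{equation}\label{eq:MZ}
\Bigl\|\frac1m\sum_{i=1}^mV_i\Bigr\|_k\leq2\sqrt{\frac km}\,\max_{i}\|V_i\|_k,\qquad k\geq2.
\end{equation}
Indeed, symmetrization and Khintchine's inequality, applied conditionally, give $\|\sum_iV_i\|_k\leq2\sqrt k\,\|\sum_iV_i^2\|_{k/2}^{1/2}$, and Minkowski's inequality yields \eqref{eq:MZ}.

\begin{theorem}\label{thm:lin}
Let $h$ be a real-valued symmetric kernel of order $r\leq n$ with $\theta=0$. For every $k\geq2$,
\[
\Bigl\|U_n-\frac rn\sum_{i=1}^ng(X_i)\Bigr\|_k\leq\frac{24\,k\,r\lceil\log_2r\rceil}{n}\,\|h(X_1^r)\|_k.
\]
\end{theorem}

\begin{proof}
Write $\|h\|_k$ for the norm on the right, which we may assume finite. For $1\leq a\leq r$ let $h_a(x_1,\dots,x_a):=\Exp[h(x_1,\dots,x_a,X_{a+1},\dots,X_r)]$, and let $U^{(a)}$ be the $U$-statistic with kernel $h_a$. Thus $U^{(r)}=U_n$ and $U^{(1)}=n^{-1}\sum_ig(X_i)$.

\step{Step 1: approximate additivity.}
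Fix $a,b\geq1$ with $a+b\leq r$, and define on $S^a\times S^b$
\[
F(x,y):=h_{a+b}(x,y)-h_a(x)-h_b(y).
\]
Integrating out either $x$ or $y$ gives zero, and $\|F\|_k\leq3\|h\|_k$ by Jensen's inequality. Let $m:=\lfloor n/(a+b)\rfloor\geq n/(2(a+b))$. Take pairwise disjoint subsets $A_1,\dots,A_m,B_1,\dots,B_m$ of $\{1,\dots,n\}$ with $|A_i|=a$ and $|B_l|=b$, and put
\[
V:=\frac1m\sum_{i=1}^mV_i,\qquad V_i:=\frac1m\sum_{l=1}^mF(X_{A_i},X_{B_l}).
\]
Given $X_{B_1},\dots,X_{B_m}$, the $V_i$ are independent and centered. Given $X_{A_i}$, so are the terms of $V_i$. Two applications of \eqref{eq:MZ} give $\|V\|_k\leq12k\|h\|_k/m$.

Now average $V$ over all permutations of the observations. Under a uniform permutation, each of $A_i$, $B_l$ and $A_i\cup B_l$ becomes a uniform subset of its size, so the average equals $U^{(a+b)}-U^{(a)}-U^{(b)}$. Every permuted copy has the law of $V$. Hence
\begin{equation}\label{eq:additive}
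\|U^{(a+b)}-U^{(a)}-U^{(b)}\|_k\leq c\,(a+b),\qquad c:=24k\|h\|_k/n.
\end{equation}

\step{Step 2: halving.}
Let $e_a:=\|U^{(a)}-aU^{(1)}\|_k$. Then $e_1=0$, and \eqref{eq:additive} gives
\[
e_a\leq e_{\lfloor a/2\rfloor}+e_{\lceil a/2\rceil}+ca,\qquad 2\leq a\leq r.
\]
By induction on $l$, we have $e_a\leq c\,a\,l$ whenever $a\leq2^l\wedge r$. Take $a=r$ and $l=\lceil\log_2r\rceil$.
\end{proof}

\appendix

\section{Proofs}

\subsection{Standard inequalities}

We quote two results. \emph{Nazarov's inequality} \cite[Theorem~1]{CCKnaz} states that a centered Gaussian vector $Y$ in $\bR^d$ with unit coordinate variances satisfies
\begin{equation}\label{eq:naz}
\Pro(Y\leq y+t)-\Pro(Y\leq y)\leq t\,(\sqrt{2\log d}+2),\qquad y\in\bR^d,\ t>0.
\end{equation}
For independent integrable vectors $V_i$ in $\bR^J$, symmetrization and Hoeffding's lemma give \cite[Lemma~14.24]{BvdG}
\begin{equation}\label{eq:nem}
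\Exp\Bigl\|\sum_i(V_i-\Exp V_i)\Bigr\|_\infty\leq\sqrt{8\log(2J)}\;\Exp\max_{j}\Bigl(\sum_iV_{ij}^2\Bigr)^{1/2}.
\end{equation}

For a finite family $\xi=(\xi_i)$ of independent vectors in $\bR^d$ with finite fourth moments, define
\[
\kappa(\xi):=\Exp\max_{1\leq j\leq d}\sum_i\xi_{ij}^4.
\]
We use \eqref{eq:nem} through the following consequences. The second is a form of \cite[Lemma~9]{CCK15}.

\begin{lemma}\label{lem:kappa}
For any such family,
\begin{gather}
\Exp\Bigl\|\sum_i\bigl(\xi_i\xi_i^T-\Exp[\xi_i\xi_i^T]\bigr)\Bigr\|_\infty\lesssim\sqrt{L\,\kappa(\xi)},\label{eq:cov}\\
\kappa(\xi)\lesssim\max_j\sum_i\Exp\xi_{ij}^4+L\Bigl(\sum_{i,j}\Exp|\xi_{ij}|^{4L}\Bigr)^{1/L}.\label{eq:kappa}
\end{gather}
\end{lemma}
\begin{proof}
For \eqref{eq:cov}, apply \eqref{eq:nem} with $J=d^2$, and use $\sum_i\xi_{ij}^2\xi_{il}^2\leq\max_j\sum_i\xi_{ij}^4$ and Jensen's inequality. For \eqref{eq:kappa}, let $\mu$ be the first term on its right side and let $\xi_*:=\max_{i,j}\xi_{ij}^4$. Applying \eqref{eq:nem} to $V_{ij}=\xi_{ij}^4$, and then the Cauchy--Schwarz inequality, gives $\kappa(\xi)\leq\mu+C\sqrt{L\,\kappa(\xi)\,\Exp\xi_*}$. Hence $\kappa(\xi)\lesssim\mu+L\,\Exp\xi_*$, and $\Exp\xi_*\leq\|\xi_*\|_L\leq(\sum_{i,j}\Exp|\xi_{ij}|^{4L})^{1/L}$.
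\end{proof}

\subsection{Comparison for a logistic test function}

For $\beta>0$ and $y\in\bR^d$, set
\[
f_y(x):=\Bigl(1+\sum_{j=1}^de^{\beta(x_j-y_j)}\Bigr)^{-1}\in(0,1).
\]
Since $de^{-L}=1/n$, we have, with $\tau:=L/\beta$,
\begin{equation}\label{eq:sandwich}
\ind\{x\leq y-\tau\}-1/n\leq f_y(x)\leq\ind\{x\leq y+\tau\}+1/n.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $T=\sum_i\xi_i$ be a finite sum of independent centered vectors in $\bR^d$ with finite fourth moments, and let $Y\sim N(0,\Sigma)$. Then
\[
\sup_y|\Exp f_y(T)-\Exp f_y(Y)|\lesssim\beta^2\Bigl(\|\Cov(T)-\Sigma\|_\infty+\sqrt{L\,\kappa(\xi)}\Bigr).
\]
\end{lemma}

\begin{proof}
\step{Step 0: derivatives.}
Write $f=f_y$ and $w_j(x):=e^{\beta(x_j-y_j)}f(x)$, so that $\sum_jw_j\leq1$. From $\partial_{jl}f=\beta^2(2w_jw_l-\ind\{j=l\}w_j)f$ we get $\sum_{j,l}|\partial_{jl}f|\leq3\beta^2$.

Along a line, put $\phi(u):=f(x+uv)$ and $a_k(u):=\beta^k\sum_jw_j(x+uv)v_j^k$. Then $\phi'=-a_1\phi$ and $a_k'=a_{k+1}-a_1a_k$, whence
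\[
\phi^{(4)}=(24a_1^4-36a_1^2a_2+6a_2^2+8a_1a_3-a_4)\,\phi.
\]
H\"older's inequality gives $|a_k|\leq a_4^{k/4}$ for $k\leq4$, so $|\phi^{(4)}|\leq75a_4$. If $\beta\|v\|_\infty\leq1$, then $w_j(x+uv)\leq e^2w_j(x)$ for $u\in[0,1]$. In any case $a_4\leq\beta^4\|v\|_\infty^4$. Therefore
\begin{equation}\label{eq:fourth}
\sup_{0\leq u\leq1}|\phi^{(4)}(u)|\lesssim\beta^4\sum_jw_j(x)v_j^4+\beta^4\|v\|_\infty^4\ind\{\beta\|v\|_\infty>1\}.
\end{equation}

\step{Step 1: interpolation.}
Let $\xi'$ be a copy of $\xi$, with $\xi,\xi',Y$ independent, and put $\delta_i:=\xi_i'-\xi_i$. Then $\kappa(\delta)\leq16\kappa(\xi)$. We may assume $\beta^4\kappa(\delta)\leq1/2$, since otherwise the claim follows from $0<f<1$. For $0<t<1$ let $V_t:=\sqrt t\,T+\sqrt{1-t}\,Y$. Gaussian integration by parts gives
\[
\frac{d}{dt}\Exp f(V_t)=\frac1{2\sqrt t}\sum_i\Exp\langle\nabla f(V_t),\xi_i\rangle-\frac12\Exp\langle\nabla^2f(V_t),\Sigma\rangle.
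\]
Let $\phi_i(u):=f(V_t+u\sqrt t\,\delta_i)$. Since $\xi_i'$ is centered and independent of $V_t$,
\[
\Exp\phi_i'(0)=-\sqrt t\,\Exp\langle\nabla f(V_t),\xi_i\rangle,\qquad
\Exp\phi_i''(0)=t\,\Exp\langle\nabla^2f(V_t),\delta_i\delta_i^T\rangle.
\]
Exchanging $\xi_i$ and $\xi_i'$ turns $\phi_i(u)$ into $\phi_i(1-u)$. So $\Exp\phi_i'(1)=-\Exp\phi_i'(0)$ and $\Exp\phi_i''(1)=\Exp\phi_i''(0)$, and the trapezoidal rule for $\phi_i'(1)-\phi_i'(0)=\int_0^1\phi_i''$ yields
\[
|2\Exp\phi_i'(0)+\Exp\phi_i''(0)|\leq\tfrac1{12}\,\Exp\sup_{[0,1]}|\phi_i^{(4)}|.
\]
Combining the last three displays with the bound on the Hessian,
\begin{equation}\label{eq:deriv}
\Bigl|\frac{d}{dt}\Exp f(V_t)\Bigr|\lesssim\beta^2\,\Exp\Bigl\|\frac12\sum_i\delta_i\delta_i^T-\Sigma\Bigr\|_\infty+\frac1t\sum_i\Exp\sup_{[0,1]}|\phi_i^{(4)}|.
\end{equation}

\step{Step 2: the two error terms.}
The matrix $\frac12\sum_i\delta_i\delta_i^T$ has mean $\Cov(T)$. By \eqref{eq:cov}, the first term in \eqref{eq:deriv} is thus within the claimed bound. Let $\eta_i:=\beta^4\|\delta_i\|_\infty^4$. By \eqref{eq:fourth} and $\sum_jw_j\leq1$, the second term is at most a multiple of
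\[
\beta^4\kappa(\delta)+\sum_i\Exp[\eta_i;\,\eta_i>1].
\]
The $\eta_i$ are independent and $\Exp\max_i\eta_i\leq\beta^4\kappa(\delta)\leq1/2$. Thus $\Pro(\max_i\eta_i\leq1)\geq1/2$, and
\[
\frac12\sum_i\Exp[\eta_i;\,\eta_i>1]\leq\sum_i\Exp\bigl[\eta_i;\ \eta_i>1,\ \eta_l\leq1\text{ for all }l\neq i\bigr]\leq\Exp\max_i\eta_i,
\]
because the events in the middle sum are disjoint. The second term in \eqref{eq:deriv} is therefore $\lesssim\beta^4\kappa(\delta)\leq\beta^2\sqrt{\kappa(\delta)}$. Integrating over $t$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:main}

\step{Step 0: reductions.}
We may assume $\theta=0$ and $\varpi\leq1$. Replace $H$ by $(H,-H)$. This preserves the hypotheses, at most doubles $L$, and turns hyperrectangles into orthants $\{x\leq y\}$. It then suffices to compare orthant probabilities for $y\in\bR^d$, as infinite endpoints follow by taking limits.

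Write $H_j$ for $H_j(X_1^r,W)$. Condition \eqref{C3p} is used only through
\begin{equation}\label{eq:moments}
\|g_j(X_1)\|_k\leq\|h_j(X_1^r)\|_k\leq\|H_j\|_k\lesssim D_nk^{1/q},\qquad k\geq1.
\end{equation}
If $q>1$, this also holds with $q=1$. So we may assume $q\leq1$ and $s=5+2/q$. Define
\[
\gamma^2:=\frac{D_n^2}{(n\sg^2)\wedge(N\sH^2)}=\varpi^6L^{-5-2/q},\qquad \bar\kappa:=\varpi^6L^{-7}.
\]
Then
\begin{equation}\label{eq:arith}
\gamma^2\leq\bar\kappa\leq2^{-7},\qquad\gamma^4L^{1+4/q}\leq\bar\kappa,\qquad\gamma L^{2+1/q}\leq\varpi L^{-1/2}.
\end{equation}
The variables $g_j(X_i)=\Exp[H_j\mid X_i]$, $i\leq r$, are orthogonal, so Bessel's inequality and \eqref{C5} give $r\sigma_{g,j}^2\leq\sigma_{H,j}^2\leq D_n^2$. Hence $r/n\leq\gamma^2$ and $1/N\leq\gamma^2$. In particular $2\leq r\leq n-2$, so $M\geq\binom n2\geq n^2/4$. With $m:=N\wedge\lfloor n/r\rfloor$ we also have
\begin{equation}\label{eq:ratios}
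D_n^2/\sigma_{g,j}^2\leq n\gamma^2,\qquad D_n^2/\sigma_{H,j}^2\leq\gamma^2\,(N\wedge(n/r))\leq2m\gamma^2.
\end{equation}

Let $\Lambda$ be the diagonal matrix with entries $\sigma_j^2:=r^2\sigma_{g,j}^2+\alpha_n\sigma_{H,j}^2$, and set
\begin{align*}
G_i&:=r\Lambda^{-1/2}g(X_i), & K_\iota&:=\alpha_n^{1/2}\Lambda^{-1/2}H(X_\iota,W_\iota),\\
Y_1&:=r\Lambda^{-1/2}Y_A, & Y_2&:=\alpha_n^{1/2}\Lambda^{-1/2}Y_B.
\end{align*}
The vector $Y:=Y_1+Y_2$ has unit coordinate variances. Our task is to compare it with $T:=\sqrt n\,\Lambda^{-1/2}U'_{n,N}$. On $\{\widehat N>0\}$,
\begin{equation}\label{eq:decomp}
T=\frac N{\widehat N}\,(T_1+T_2+R),
\end{equation}
where
\begin{gather*}
T_1:=\frac1{\sqrt n}\sum_{i=1}^nG_i,\qquad T_2:=\frac1{\sqrt N}\sum_{\iota}(Z_\iota-p_n)K_\iota,\\
R:=\sqrt n\,\Lambda^{-1/2}\Bigl(\widehat U_n-\frac rn\sum_{i=1}^ng(X_i)\Bigr).
\end{gather*}
Note that $|G_{ij}|\leq|g_j(X_i)|/\sigma_{g,j}$ and $|K_{\iota j}|\leq|H_j(X_\iota,W_\iota)|/\sigma_{H,j}$. So \eqref{C2}, \eqref{C5}, \eqref{eq:moments} and \eqref{eq:ratios} give
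\begin{equation}\label{eq:GK}
\begin{aligned}
\Exp G_{ij}^4&\leq n\gamma^2, &\qquad \|G_{ij}\|_{4L}&\lesssim\sqrt n\,\gamma L^{1/q},\\
\Exp K_{\iota j}^4&\leq2m\gamma^2, & \|K_{\iota j}\|_{4L}&\lesssim\sqrt m\,\gamma L^{1/q}.
\end{aligned}
\end{equation}

\step{Step 1: fourth moments and covariances.}
Let $K_1',\dots,K_m'$ be i.i.d.\ copies of $K_\iota$. Since $(dm)^{1/L}\leq(dn)^{1/L}=e$, we obtain from \eqref{eq:kappa}, \eqref{eq:GK} and \eqref{eq:arith}
\begin{equation}\label{eq:k1}
\kappa(G/\sqrt n)+\kappa(K'/\sqrt m)\lesssim\gamma^2+\gamma^4L^{1+4/q}\lesssim\bar\kappa.
\end{equation}

We transfer this to $T_2$ by Hoeffding's averaging. For a vector-valued function $F$ with $F(K_\iota)$ integrable and a norm $\|\cdot\|$,
\begin{equation}\label{eq:hoeff}
\Exp\Bigl\|\frac1M\sum_\iota F(K_\iota)\Bigr\|\leq\Exp\Bigl\|\frac1m\sum_{i=1}^mF(K_i')\Bigr\|.
\end{equation}
Indeed, the first average is the mean of $m^{-1}\sum_iF(K_{\iota_i})$ over all choices of $m$ disjoint tuples $\iota_1,\dots,\iota_m$, and for each choice the $K_{\iota_i}$ are i.i.d.

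Let $\cF$ be the $\sigma$-field generated by the $X_i$ and the $W_\iota$. Given $\cF$, the summands of $T_2$ are independent, centered and bounded. Let $\kappa_2$ be their functional $\kappa$ under the conditional law. Apply \eqref{eq:kappa} conditionally, using $\Exp|Z_\iota-p_n|^k\leq N/M$ for $k\geq2$, and then take expectations with Jensen's inequality:
\[
\Exp\kappa_2\lesssim\frac1N\,\Exp\max_j\frac1M\sum_\iota K_{\iota j}^4+L\,d^{1/L}N^{1/L-2}\max_j\|K_{\iota j}\|_{4L}^4.
\]
By \eqref{eq:hoeff}, the first term is at most $(m/N)\,\kappa(K'/\sqrt m)$. Since $N^{1/L-2}\leq m^{1/L-2}$, the second is $\lesssim\gamma^4L^{1+4/q}$ by \eqref{eq:GK}. Thus
\begin{equation}\label{eq:k2}
\Exp\kappa_2\lesssim\bar\kappa.
\end{equation}

Next, $\Cov(T_2\mid\cF)=(1-p_n)M^{-1}\sum_\iota K_\iota K_\iota^T$, while $\Sigma_2:=\Cov(Y_2)=\Exp[K_\iota K_\iota^T]$. Moreover,
\[
p_n\|\Sigma_2\|_\infty=\frac nM\max_j\frac{\sigma_{H,j}^2}{\sigma_j^2}\leq\frac{4D_n^2}{nr^2\sg^2}\leq\gamma^2.
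\]
Hence \eqref{eq:hoeff}, \eqref{eq:cov} and \eqref{eq:k1} give
\begin{equation}\label{eq:c2}
\Exp\|\Cov(T_2\mid\cF)-\Sigma_2\|_\infty\lesssim\sqrt{L\bar\kappa}+\gamma^2\lesssim\sqrt{L\bar\kappa}.
\end{equation}

\step{Step 2: Gaussian approximation of $T_0:=T_1+T_2$.}
Choose $\beta:=L^{3/2}/\varpi$, so that $\beta^2\sqrt{L\bar\kappa}=\varpi$ and $\tau=\varpi L^{-1/2}$. The family $\{f_y\}$ is closed under translations. We may therefore apply Lemma~\ref{lem:compare} to $T_2$ given $\cF$, and then to $T_1$ given $Y_2$, noting that $\Cov(T_1)=\Cov(Y_1)$. By \eqref{eq:k1}, \eqref{eq:k2} and \eqref{eq:c2}, uniformly in $y$,
\begin{align*}
|\Exp f_y(T_1+T_2)-\Exp f_y(T_1+Y_2)|&\lesssim\varpi,\\
|\Exp f_y(T_1+Y_2)-\Exp f_y(Y_1+Y_2)|&\lesssim\varpi.
\end{align*}
Since $1/n\leq\gamma^2\leq\varpi$, it follows from \eqref{eq:sandwich} that
\[
\Pro(Y\leq y-2\tau)-C\varpi\leq\Pro(T_0\leq y)\leq\Pro(Y\leq y+2\tau)+C\varpi.
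\]
As $\tau\sqrt L=\varpi$, Nazarov's inequality \eqref{eq:naz} now gives
\begin{equation}\label{eq:T0}
\sup_y|\Pro(T_0\leq y)-\Pro(Y\leq y)|\lesssim\varpi.
\end{equation}

\step{Step 3: the remainder.}
Given the data, the $M$ terms of $\widehat U_n-U_n$ are independent and centered. By \eqref{eq:MZ},
\[
\|\widehat U_{n,j}-U_{n,j}\|_L\leq4\sqrt{L/M}\,\|H_j\|_L\leq8\sqrt L\,\|H_j\|_L/n.
\]
Add to this the bound of Theorem~\ref{thm:lin} with $k=L$. Using $\lceil\log_2r\rceil\leq2L$, \eqref{eq:moments} and \eqref{eq:arith}, we get
\[
\|R_j\|_L\lesssim\frac{\sqrt n}{r\sigma_{g,j}}\cdot\frac{rL^2}{n}\cdot D_nL^{1/q}\leq\gamma L^{2+1/q}\leq\tau.
\]
Markov's inequality and a union bound give $\Pro(\|R\|_\infty>C\tau)\leq de^{-L}=1/n$.

\step{Step 4: conclusion.}
By Chebyshev's inequality and $1/N\leq\bar\kappa$,
\[
\Pro\bigl(|\widehat N/N-1|>\varpi/L\bigr)\leq L^2/(N\varpi^2)\leq\varpi.
\]
Outside this event, $|N/\widehat N-1|\leq2\varpi/L\leq1$. The coordinates of $T_0$ come in opposite pairs, so $\|T_0\|_\infty=\max_jT_{0,j}$. By \eqref{eq:T0} and the Gaussian tail bound,
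\[
\Pro\bigl(\|T_0\|_\infty>\sqrt{2L}\bigr)\leq de^{-L}+C\varpi\lesssim\varpi.
\]
Together with Step~3 and \eqref{eq:decomp}, this shows that with probability at least $1-C\varpi$,
\[
\|T-T_0\|_\infty\leq(2\varpi/L)\sqrt{2L}+2\|R\|_\infty\leq C\tau.
\]
Consequently, for every $y$,
\[
\Pro(T_0\leq y-C\tau)-C\varpi\leq\Pro(T\leq y)\leq\Pro(T_0\leq y+C\tau)+C\varpi.
\]
By \eqref{eq:T0} and \eqref{eq:naz}, both outer expressions lie within $C\varpi$ of $\Pro(Y\leq y)$. Positive diagonal scaling preserves orthants, so the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:complete}}\label{proof:complete}

Make the reductions of Step~0, now with $\gamma^2:=D_n^2/(n\sg^2)$ and $\varpi:=(\gamma^2L^{q_*})^{1/6}$, where $q\leq1$ and $q_*=1+6/q$. Then \eqref{eq:arith} still holds, and \eqref{C3} gives the bounds \eqref{eq:moments} for $g_j$ and $h_j$. Since $r\sigma_{g,j}^2\leq\|h_j(X_1^r)\|_2^2\lesssim D_n^2$, we have $r/n\lesssim\varpi^6$. We may thus assume $r\leq n/2$, so that $M\geq n^2/4$.

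Take $\sigma_j:=r\sigma_{g,j}$ and $T:=\sqrt n\,\Lambda^{-1/2}\widehat U_n=T_1+R$. Steps~1--4 apply with $T_2=Y_2=0$ and with $N/\widehat N$ replaced by $1$. The only estimate that changes is the one for $\widehat U_n-U_n$ in Step~3. Conditioning on the data and using \eqref{C4},
\[
\|H_j-h_j(X_1^r)\|_L\lesssim L^{1/q}\|B_{n,j}(X_1^r)\|_L\lesssim D_nL^{2/q}.
\]
By \eqref{eq:MZ}, this term contributes to $\|R_j\|_L$ at most a multiple of $\gamma L^{1/2+2/q}=\varpi^3L^{-1/q}\leq\tau$, as required. \qed

\begin{thebibliography}{99}

\bibitem{BvdG}
P. B\"uhlmann and S. van de Geer.
\emph{Statistics for High-Dimensional Data}. Springer, 2011.

\bibitem{CK}
X. Chen and K. Kato.
Randomized incomplete $U$-statistics in high dimensions.
\emph{Ann. Statist.}, 47:3127--3156, 2019.

\bibitem{CCK15}
V. Chernozhukov, D. Chetverikov, and K. Kato.
Comparison and anti-concentration bounds for maxima of Gaussian random vectors.
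\emph{Probab. Theory Related Fields}, 162:47--70, 2015.

\bibitem{CCK17}
V. Chernozhukov, D. Chetverikov, and K. Kato.
Central limit theorems and bootstrap in high dimensions.
\emph{Ann. Probab.}, 45:2309--2352, 2017.

\bibitem{CCKnaz}
V. Chernozhukov, D. Chetverikov, and K. Kato.
Detailed proof of Nazarov's inequality.
arXiv:1711.10696, 2017.

\bibitem{CCKK22}
V. Chernozhukov, D. Chetverikov, K. Kato, and Y. Koike.
Improved central limit theorem and bootstrap approximations in high dimensions.
\emph{Ann. Statist.}, 50:2562--2586, 2022.

\bibitem{CCKK26}
V. Chernozhukov, D. Chetverikov, K. Kato, and Y. Koike.
Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions.
arXiv:2611.21474, 2026.

\bibitem{FK}
X. Fang and Y. Koike.
New error bounds in multivariate normal approximations via exchangeable pairs with applications to Wishart matrices and fourth moment theorems.
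\emph{Ann. Appl. Probab.}, 32:602--631, 2022.

\bibitem{Frees}
E. W. Frees.
Infinite order $U$-statistics.
\emph{Scand. J. Statist.}, 16:29--45, 1989.

\bibitem{Hoeffding}
W. Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{IK}
S. Imai and Y. Koike.
Gaussian approximation for high-dimensional $U$-statistics with size-dependent kernels.
arXiv:2504.10866, 2025.

\bibitem{Leung}
D. Leung.
Berry--Esseen theorems for the asymptotic normality of incomplete $U$-statistics with Bernoulli sampling.
arXiv:2406.05394, 2024.

\bibitem{MH}
L. Mentch and G. Hooker.
Quantifying uncertainty in random forests via confidence intervals and hypothesis tests.
\emph{J. Mach. Learn. Res.}, 17(26):1--41, 2016.

\bibitem{Minsker}
S. Minsker.
$U$-statistics of growing order and sub-Gaussian mean estimators with sharp constants.
arXiv:2202.11842, 2022.

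\bibitem{MY}
S. Minsker and S. Yao.
Deviation inequalities for $U$-processes of growing order, with applications to half-space depth.
arXiv:2608.12056, 2026.

\bibitem{PCM}
W. Peng, T. Coleman, and L. Mentch.
Rates of convergence for random forests via generalized $U$-statistics.
\emph{Electron. J. Stat.}, 16:232--292, 2022.

\bibitem{RS}
D. M. Ritzwoller and V. Syrgkanis.
Order-explicit linearization of high-dimensional $U$-statistics.
arXiv:2405.07860, version of July 2026.

\bibitem{SCK}
Y. Song, X. Chen, and K. Kato.
Approximating high-dimensional infinite-order $U$-statistics: statistical and computational guarantees.
\emph{Electron. J. Stat.}, 13:4794--4848, 2019. arXiv:1901.01163.

\end{thebibliography}

\end{document}
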